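\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}{Remark}

\title{Three colors and LOT groups of Coxeter type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Labeled oriented trees (LOTs) describe the groups of ribbon 2-knots. Harlander and Rosebrock proved that every positive integer is the rank of the group of a prime LOT of Coxeter type, using a theorem of Carette and Weidmann. We give a self-contained proof of a few lines by counting homomorphisms to $S_3$. We also give a short proof of their asphericity criterion for side injective LOTs. Their statement on label separated LOTs is not reproved here: we show that it is equivalent to the asphericity of all LOTs.
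\end{abstract}

\maketitle

\section{Introduction}

A labeled oriented tree, or LOT, records a Wirtinger presentation with one generator more than it has relators. The groups so presented are the ribbon 2-knot groups, and the 2-complexes have long served as test cases for Whitehead's asphericity conjecture. See Howie \cite{Howie}. The test is uninteresting when the group is a 1-relator group, so one would like a supply of LOT groups of large rank (minimal number of generators).

The main theorem of Harlander and Rosebrock \cite[Corollary 3.3]{HR} provides them: \emph{for every $n\ge 1$ there is a prime LOT of Coxeter type with $n$ vertices whose group has rank $n$}. They map a LOT group onto a Coxeter group whose exponents are at least $6\cdot 2^n$ and quote Carette--Weidmann \cite{CW} for the rank of that quotient. The difficulty lies in the quoted theorem, which is proved by a long analysis of foldings of labeled graphs. They also point to Weidmann's work on trees of dihedral groups as an alternative.

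Their motivating example already suggests a shorter way. It is a knot group that maps onto
$$\Delta=\langle x,y,z\mid x^2,\ y^2,\ z^2,\ (xy)^3,\ (xz)^3,\ (yz)^3\rangle .$$
Each of the $27$ ways of sending $x,y,z$ to transpositions defines a homomorphism $\Delta\to S_3$. The parity of the image of a given element is the same for all of them. If two elements generated $\Delta$, there could be only $9$ such homomorphisms. So $\Delta$ has rank $3$.

In Section 3 we show that this count proves the whole theorem, without Coxeter groups and without any quoted result. The ingredients are not new. The homomorphisms are Fox's 3-colorings \cite{Fox}, and counting them is an elementary form of the classical rank bound from the Alexander matrix. For Coxeter groups whose exponents share a prime factor, the rank was known from the homological method of Lustig and Moriah, as applied by Kaufmann and Zieschang (see remark (3) in the introduction of \cite{CW}). Our edge labels extend those of the three-vertex LOT in \cite[Example 2]{HR}. What we add is the observation that these labels and the bare count suffice for every $n$.

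The second part of the paper concerns asphericity and is independent of the first. In Section 4 we prove the side injectivity criterion \cite[Theorem 5.5]{HR} without covering spaces or the Coxeter complex. In Section 5 we show that the statement on label separated LOTs \cite[Theorem 5.7]{HR} is equivalent to the asphericity of all LOTs, and we point out a gap in the argument given for it. We do not prove that statement. All numbering and all comments on \cite{HR} refer to the arXiv version of March 2021.

\section{Trees and the groups they define}

A \emph{LOT} is a finite oriented tree $\Gamma$ with vertex set ${\bf x}$ whose edges carry words in ${\bf x}^{\pm1}$. An edge $e=(x\stackrel{w}{\to}y)$ stands for the relation $xw=wy$, that is, for the relator $r_e=xwy^{-1}w^{-1}$. We write $G(\Gamma)$ for the group with generators ${\bf x}$ and these relators, and $K(\Gamma)$ for the presentation complex. Since $\Gamma$ is connected, $G(\Gamma)_{ab}$ is infinite cyclic and is generated by any vertex.

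A \emph{subLOT} is a subtree whose edge words involve only its own vertices. We call $\Gamma$ \emph{prime} if its only subLOTs are the single vertices and $\Gamma$ itself.

\begin{defn}[\cite{HR}]
A LOT is of \emph{Coxeter type} if the word on each edge $x\stackrel{w}{\to}y$ is a product of powers of $x$, powers of $y$, and even powers of other vertices.
\end{defn}

Suppose $\Gamma$ is of Coxeter type and set the squares of all vertices equal to $1$. Then $r_e$ becomes the product of $x$ and a conjugate of $y$ in the infinite dihedral group $\langle x,y\mid x^2,y^2\rangle$. Hence it becomes $(xy)^{\pm m_e}$ for an odd integer $m_e\ge 1$.

\section{LOT groups of prescribed rank}

\begin{lemma}\label{lem:count}
Let $G$ be generated by $x_1,\dots,x_n$. Suppose that every assignment of transpositions in $S_3$ to $x_1,\dots,x_n$ extends to a homomorphism $G\to S_3$. Then $G$ has rank $n$.
\end{lemma}

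\noindent Proof. We are given $3^n$ distinct homomorphisms $\phi$. The composite $\operatorname{sign}\circ\,\phi$ is the same for all of them, because it sends every $x_i$ to $-1$. So, as $\phi$ varies, the image of a fixed element of $G$ stays in one coset of $A_3$ and takes at most three values. If $g_1,\dots,g_k$ generate $G$, then $\phi$ is determined by $\phi(g_1),\dots,\phi(g_k)$. Therefore $3^n\le 3^k$. \qed

\begin{thm}\label{thm:rank}
For every $n\ge1$ there is a prime LOT $\Gamma$ of Coxeter type with $n$ vertices such that $G(\Gamma)$ has rank $n$. Its underlying oriented tree can be prescribed. If $n\ge 3$, then $G(\Gamma)$ is not a 1-relator group.
\end{thm}

\noindent Proof. Take any oriented tree with $n$ vertices. For an edge $e$ from $x$ to $y$, let $q_e$ be the product, in any order, of the squares of the other $n-2$ vertices. Label $e$ by
$$w_e=y\,q_e\,x .$$
The resulting LOT $\Gamma$ is of Coxeter type. It is prime because every edge word involves every vertex.

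Assign transpositions in $S_3$ to the vertices arbitrarily. Then each $q_e$ goes to $1$. If $x\mapsto s$ and $y\mapsto t$, the relation $xw_e=w_ey$ turns into $sts=tst$. This is true if $s=t$, and if $s\ne t$ both sides equal the third transposition. By Lemma \ref{lem:count} the rank of $G(\Gamma)$ is $n$.

A 1-relator presentation of a group with abelianization $\mathbb Z$ has at most two generators, which gives the last assertion. \qed

\medskip
This completes the proof of the main theorem. On the way to it, Harlander and Rosebrock show that every Coxeter group with abelianization $\mathbb Z_2$ is a quotient of the group of a prime LOT of Coxeter type \cite[Theorem 3.2]{HR}. The count lets us obtain both conclusions from one LOT, whatever the rank of the Coxeter group may be.

For a finite simplicial graph $\Upsilon$ with edge labels $\mu_e\ge2$, let $W(\Upsilon)$ be the group generated by the vertices, with relators $x^2$ for each vertex and $(xy)^{\mu_e}$ for each edge $e=\{x,y\}$.

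\begin{thm}\label{thm:onto}
Suppose $\Upsilon$ has $n$ vertices and $W(\Upsilon)_{ab}=\mathbb Z_2$. Then there is a prime LOT $\Gamma$ of Coxeter type with $n$ vertices such that $G(\Gamma)$ has rank $n$ and maps onto $W(\Upsilon)$.
\end{thm}

\noindent Proof. The edges with odd label connect all vertices of $\Upsilon$. Otherwise we could map $W(\Upsilon)$ onto $\mathbb Z_2\times\mathbb Z_2$ by sending one component of the odd subgraph to $(1,0)$ and the remaining vertices to $(0,1)$.

Choose and orient a spanning tree of odd edges. Label its edge $e$ from $x$ to $y$ by $yq_ex(yx)^{k-1}$, where $2k+1=3\mu_e$. As before, we obtain a prime LOT $\Gamma$ of Coxeter type. Modulo the squares of the vertices,
$$r_e=x(yx)^k\,y\,(xy)^k=(xy)^{3\mu_e}.$$
This is trivial in $W(\Upsilon)$, so $G(\Gamma)$ maps onto $W(\Upsilon)$. It is also trivial whenever $x$ and $y$ are replaced by transpositions in $S_3$, so Lemma \ref{lem:count} applies. \qed

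\begin{remark}
Let $\Gamma$ be any LOT of Coxeter type in which all $m_e$ are divisible by some $d\ge 3$. Using the $d$ reflections of the dihedral group of order $2d$ in place of the transpositions, the same count shows that the rank of $G(\Gamma)$ is the number of vertices. The count does not recover the theorem of \cite{CW}, which allows coprime exponents. That generality is not needed for Theorem \ref{thm:rank}.
\end{remark}

\section{Asphericity and side injectivity}

We use two classical facts.
\begin{itemize}
\item[(A)] The complex of a 1-relator presentation is aspherical if the relator is nontrivial and not a proper power (Lyndon \cite{Lyndon}, Cockcroft \cite{Cockcroft}).
\item[(B)] Place a connected aspherical complex at each vertex of an oriented tree, and glue in the mapping cylinder of a $\pi_1$-injective map along each edge. The resulting space is aspherical (Whitehead; see \cite[Theorem 1B.11]{Hatcher}).
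\end{itemize}

Let $\Gamma$ be of Coxeter type and let $F$ be the free group on ${\bf x}$. For a vertex $x$, and for an edge $e$ with ends $x$ and $y$, consider the subgroups
$$F_x=\langle\, x,\ z^2\ (z\ne x)\,\rangle,\qquad F_e=\langle\, x,\ y,\ z^2\ (z\ne x,y)\,\rangle$$
of $F$. They are free on the listed elements. We have $F_x,F_y\le F_e$ and $r_e\in F_e$. Let $G_e$ be the quotient of $F_e$ by the normal closure of $r_e$ in $F_e$.

\begin{defn}\label{def:side}
The edge $e$ is \emph{side injective} if $F_x\to G_e$ and $F_y\to G_e$ are injective.
\end{defn}

\begin{remark}\label{rem:side}
This covers the hypothesis used in \cite{HR}. Let ${\bf x}_e$ be the set of vertices occurring in $r_e$. The condition in \cite{HR} asks that certain subgraphs, the $x$-sides and $y$-sides, be $\pi_1$-injective in a finite complex $\bar K_e$. It never holds if $m_e=1$. For $m_e\ge3$, the condition on the $x$-sides says that
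$$H=\langle\, x^2,\ z^2,\ xz^2x^{-1}\ (z\in{\bf x}_e,\ z\ne x)\,\rangle$$
injects into $G_e$ (compare \cite[Lemma 5.2]{HR}). Now $H$ has index two in the torsion-free group $H'=\langle x,\ z^2\ (z\in{\bf x}_e,\ z\ne x)\rangle$, so $H$ injects if and only if $H'$ does. The squares of the vertices outside ${\bf x}_e$ only add the same free factor to source and target. Thus $H$ injects if and only if $F_x$ does.
\end{remark}

The idea of assembling 1-relator pieces along a tree comes from \cite{HR}, where it is applied to a covering of $K(\Gamma)$. We apply it to $K(\Gamma)$ itself.

\begin{thm}\label{thm:side}
If $\Gamma$ is a LOT of Coxeter type and all its edges are side injective, then $K(\Gamma)$ is aspherical.
\end{thm}

\noindent Proof. Let $R_x$ and $R_e$ be the roses on the given bases of $F_x$ and $F_e$. Whenever $x$ is an end of $e$, glue in the mapping cylinder of a map $R_x\to R_e$ inducing the inclusion $F_x\le F_e$. This gives a tree of spaces $X_0$ over the barycentric subdivision $T$ of $\Gamma$. By (B) it is aspherical.

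We compute $\pi_1(X_0)$ by van Kampen's theorem. Each letter $z$ contributes one generator at every vertex of $T$, namely a copy of $z$ or of $z^2$. It also contributes one relation at every edge of $T$, which equates the generator farther from the vertex $z$ with the nearer generator or its square. Eliminating generators leaves only the copy at $z$, and no relation. So $\pi_1(X_0)=F$, with each $F_e$ included as above. Hence $X_0$ is homotopy equivalent to the rose on ${\bf x}$.

Now attach a 2-cell to each $R_e$ along $r_e$. The resulting space $X$ is homotopy equivalent to $K(\Gamma)$. It is again a tree of spaces over $T$, in which $R_e$ has been replaced by the 1-relator complex of $G_e$. That complex is aspherical by (A), because $r_e$ has exponent sum $1$ in the initial vertex of $e$. The gluing maps are $\pi_1$-injective by hypothesis. So $X$ is aspherical by (B). \qed

\section{Closing words about label separation}

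A LOT is \emph{label separated} if, for any two distinct edges $e$ and $f$ with a common vertex, neither of ${\bf x}_e$ and ${\bf x}_f$ contains the other. Theorem 5.7 of \cite{HR} states that label separated LOTs of Coxeter type are aspherical. With the definitions given there, which allow $m_e=1$, this is as strong as the asphericity of all LOTs.

\begin{prop}\label{prop:all}
For every LOT $\Gamma$ there is a label separated LOT $\Gamma''$ of Coxeter type such that $K(\Gamma'')$ is aspherical if and only if $K(\Gamma)$ is.
\end{prop}

\noindent Proof. Let $\Gamma'$ be obtained by replacing every letter in every edge word of $\Gamma$ by its square. It is of Coxeter type. After introducing generators $t_x=x^2$, its presentation becomes
$$\langle\, x,\ t_x\ (x\in{\bf x})\mid t_x=x^2\ (x\in{\bf x}),\quad x\,w({\bf t})=w({\bf t})\,y\ \ (x\stackrel{w}{\to}y\text{ in }\Gamma)\,\rangle,$$
where $w({\bf t})$ is $w$ with each letter $z$ replaced by $t_z$.

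Fix a root $x_0$ and treat the edges in order of decreasing distance from it. At the edge $x\stackrel{w}{\to}y$, replace the square relation of the farther end by $t_x\,w({\bf t})=w({\bf t})\,t_y$. Modulo the edge relation and the square relation of the nearer end, the old and new relators agree up to conjugation and inversion. So the homotopy type does not change.

Next, in the same order, cancel each generator $x\ne x_0$ against the relation of the edge leading from $x$ towards $x_0$. What remains is the presentation of $G(\Gamma)$ in the letters $t_x$, together with the generator $x_0$ and the relation $t_{x_0}=x_0^2$. Thus $K(\Gamma')$ is homotopy equivalent to the 2-complex $Y$ formed by gluing a M\"obius band to $K(\Gamma)$ along the loop $t_{x_0}$.

This loop has infinite order. If $K(\Gamma)$ is aspherical, then so is $Y$, by (B). Conversely, $G(\Gamma)$ embeds in the amalgam $\pi_1(Y)$, so the universal cover of $K(\Gamma)$ is a subcomplex of the universal cover of $Y$. If $Y$ is aspherical, this subcomplex has no nonzero 2-cycles, and so $\pi_2(K(\Gamma))=0$.

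Finally, form $\Gamma''$ by replacing each edge $e=(x\stackrel{w}{\to}y)$ of $\Gamma'$ with a path
$$x\stackrel{1}{\longrightarrow}a_e\stackrel{w'}{\longrightarrow}b_e\stackrel{1}{\longrightarrow}y .$$
Here $a_e$ and $b_e$ are new vertices, $1$ is the empty word, and $w'$ is $w$ with $x,y$ renamed $a_e,b_e$. Then $\Gamma''$ is of Coxeter type, and cancelling the new generators shows that $K(\Gamma'')\simeq K(\Gamma')$. The middle relator involves both $a_e$ and $b_e$, but neither $x$ nor $y$. Each outer relator involves one old vertex and one new vertex, and different outer relators involve different new vertices. Hence $\Gamma''$ is label separated. \qed

\medskip
The argument for \cite[Theorem 5.7]{HR} builds a covering of $K(\Gamma)$ from translates of the complexes $\bar K_e$, one at a time. It needs each new piece to meet the union of the earlier ones in a $\pi_1$-injective graph. Label separation and the Freiheitssatz control the intersection with one neighboring piece, but not with such a union. The step can fail even when all $m_e=3$.

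\begin{example}
Take vertices $c$ and $a_i$, $i\in\mathbb Z_3$. Let $e_i$ run from $c$ to $a_i$ with label
$$a_{i+1}^2\,a_i\,a_{i+1}^{-2}\,c\,a_{i+1}^2 .$$
This LOT is of Coxeter type with all $m_{e_i}=3$. It is label separated, since ${\bf x}_{e_i}=\{c,a_i,a_{i+1}\}$. The three pieces $\bar K_{e_i}$ at the base vertex share the $c$-edges there, and every letter of one occurs in another. So each meets the union of the other two in an entire $c$-side.

Put $a=a_i$ and $u=a_{i+1}^{-2}\,c\,a_{i+1}^2$. The relation of $e_i$ reads $uau=aua$, so in $G_{e_i}$ we have
$$(ua^2)^2=(ua)^3=(au)^3=(a^2u)^2 .$$
But $u$ and $a^2$ belong to a basis of $F_c$. Therefore $F_c\to G_{e_i}$ is not injective, and by Remark \ref{rem:side} the $c$-side is not $\pi_1$-injective in $\bar K_{e_i}$.
\end{example}

The example concerns the argument only and is no counterexample to the statement. A proof of Whitehead's conjecture has recently been announced in \cite{Wh}. It would give the asphericity of every LOT, and with it \cite[Theorem 5.7]{HR}. We have not checked that proof, and nothing above depends on it.

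\end{document}
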